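\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[A short existence proof for rogue waves]{A short existence proof for rogue waves of semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
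\subjclass[2020]{Primary: 35L71; Secondary: 35A15}
\keywords{Semilinear wave equation, rogue waves, dual variational method, spectral gaps}

\begin{abstract}
Henninger proved that $V(x)\partial_t^2u+d(t)M(x,\nabla_x)u=\tilde V(x)\tilde d(t)|u|^{p-1}u$ has solutions on $\R^N\times\R$ that are localized in both variables, provided a spectral gap condition holds. We give a short, self-contained proof of this theorem in the full range of exponents. One energy estimate for an ordinary differential equation yields the $L^q$-bounds for the inverse of the wave operator. The solution is then obtained by maximizing a quadratic form on the unit ball of a Lebesgue space. The argument shows that one of the original hypotheses can be dropped and another can be weakened.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns real-valued solutions of
\begin{align}\label{eq:main}
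V(x)\partial_t^2u+d(t)M(x,\nabla_x)u=\tilde V(x)\tilde d(t)|u|^{p-1}u,\qquad (x,t)\in\R^N\times\R,
\end{align}
that are localized in $x$ as well as in $t$. They are called rogue waves, and their existence was established by Henninger \cite[Theorem 1.1]{H}.

The proof in \cite{H}, the only one known to us, adapts the work of Henninger, Ohrem and Reichel \cite{HOR} on breathers. Its linear part imports an embedding theorem from \cite{HOR}. That theorem rests on an extension of Floquet--Bloch theory and on explicit control of the spectral measure of a perturbed periodic Sturm--Liouville operator. The nonlinear part uses the generalized Nehari manifold of Szulkin and Weth \cite{SW}, bounds on Palais--Smale sequences, and a concentration compactness lemma proved through two auxiliary families of norms. Decaying, periodic and perturbed periodic $\tilde d$ are treated one after the other.

We need none of this. The linear part is reduced to an inequality for functions of one variable, Lemma \ref{lem:ode}, which follows from Gronwall's lemma. The nonlinear part is a direct maximization that covers the three cases together. Beyond that we use only the spectral theorem and basic properties of Lebesgue spaces and of Sobolev spaces on the line.

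The individual devices have precedents. The dual variational method was applied to wave equations by Br\'ezis, Coron and Nirenberg \cite{BCN}, to Schr\"odinger equations in a spectral gap by Alama and Li \cite{AL}, and to breathers by Mandel and Scheider \cite{MS}. Our substitution is the one used in \cite{MS} and, for periodic and asymptotically periodic Helmholtz equations, by Ev\'equoz and Weth \cite{EW} and Ev\'equoz \cite{E}. Excluding first the vanishing and then the splitting of an optimizing sequence is the scheme of Lions \cite{L}. The energy with an averaged coefficient in Lemma \ref{lem:ode} is due to Colombini, De Giorgi and Spagnolo \cite{CDS}, and related uniform bounds for the homogeneous equation appear in \cite[Appendix B]{HOR}. Passing from bounds on spectral projections to resolvent bounds is also a familiar step, see for instance Cuenin \cite{C}.

All functions are real-valued. We write $L^q\coloneqq L^q_{Vd}(\R^N\times\R)$ for the Lebesgue space of the measure $V(x)d(t)\dd(x,t)$, with norm $\|\cdot\|_q$ and duality pairing $\langle\cdot,\cdot\rangle$. The weighted spaces $L^2_V$ and $L^2_d$ are defined likewise. For functions of $t$ alone, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2_d(\R)$. Constants hidden in $\lesssim$ depend only on the coefficients and on fixed exponents. The operator
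\[
A\coloneqq-\frac1{d(t)}\frac{\mathrm d^2}{\mathrm dt^2}\colon H^2(\R)\subset L^2_d(\R)\to L^2_d(\R)
\]
is self-adjoint and non-negative. The hypotheses of \cite{H}, in their original numbering, are the following.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The operator $\frac1VM$ is self-adjoint in $L^2_V(\R^N)$ and has an orthonormal basis of eigenfunctions $\varphi_{n,l}$, $n\in\N$, $1\le l\le d_n$. Here $d_n<\infty$ is the multiplicity of the eigenvalue $\nu_n$, and $0\le\nu_1<\nu_2<\dots$. We put $k_n\coloneqq\sqrt{\nu_n}$.
\item\label{A2} For some $K\in\N$, no interval of length $1$ contains more than $K$ of the $k_n$.
\item\label{A3} For some $\alpha\ge0$ we have $d_n\|\varphi_{n,l}\|_\infty^2\lesssim\nu_n^\alpha$, uniformly in $n$ and $l$.
\item\label{A4} The functions $d,\tilde d$ lie in $L^\infty(\R)$, $d$ is locally of bounded variation, $\operatorname{ess\,inf}d>0$, and $\tilde d>0$ a.e.
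\item\label{A5} On each of two half-lines $(-\infty,R^-)$ and $(R^+,\infty)$, $d$ agrees with a bounded periodic function. The two functions and their periods may differ.
\item\label{A6} For some $\rho>\frac12$ the sum $\sum_{\lambda\in\sigma_p(A)}\lambda^{-\rho}$ is finite.
\item\label{A7} The number $\delta\coloneqq\inf\{|\sqrt\lambda-k_n|:\lambda\in\sigma(A),\ n\in\N\}$ is positive.
\item\label{A8} The functions $V,\tilde V$ lie in $L^\infty(\R^N)$, $V$ has a positive essential infimum on every ball, and $V\lesssim\tilde V\lesssim V$.
\item\label{A9} One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\tilde d(t)\to0$ as $|t|\to\infty$.
\item $\tilde d=\tilde d_\per+\tilde d_\loc$, both $d$ and $\tilde d_\per$ are $T$-periodic, $\tilde d_\loc\ge0$, and $\tilde d_\loc(t)\to0$ as $|t|\to\infty$.
\end{enumerate}
\end{enumerate}
From \ref{A3} we use only its consequence
\begin{align}\label{eq:A3}
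\sum_{l=1}^{d_n}\varphi_{n,l}(x)^2\lesssim\nu_n^\alpha\qquad\text{for all $n\in\N$ and a.e. }x\in\R^N.
\end{align}
Apart from its last sentence, the next statement is \cite[Theorem 1.1]{H}. We read $\frac10$ as $\infty$.

\begin{theorem}\label{thm:main}
Suppose \ref{A1}--\ref{A9} and $1<p<1+\frac1{2\alpha}$. Then there is a weak solution $u\neq0$ of \eqref{eq:main}, as specified in Definition \ref{def:sol}, which belongs to $L^q$ whenever $2\le q<2+\frac1\alpha$. This remains true if \ref{A6} is omitted and \ref{A3} is replaced by \eqref{eq:A3}.
\end{theorem}

\begin{definition}\label{def:sol}
Let $\W$ consist of all $u\in L^{p+1}$ with $\partial_tu\in L^2_V(\R^N\times\R)$ and $\sqrt{\frac1VM}\,u\in L^2$. We say that $u\in\W$ solves \eqref{eq:main} weakly if every $h\in\W$ satisfies
\[
-\int_{\R^N\times\R}\partial_tu\,\partial_th\,V\dd(x,t)+\Big\langle\sqrt{\tfrac1VM}\,u,\sqrt{\tfrac1VM}\,h\Big\rangle=\int_{\R^N\times\R}|u|^{p-1}uh\,\tilde V\tilde d\dd(x,t).
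\]
\end{definition}

This is the notion of solution in \cite[Definition 1.2]{H}. As there, the localization asserted by the theorem is integrability over $\R^N\times\R$. For pointwise decay see Remark \ref{rem:decay}.

\begin{remark}\label{rem:gap}
For $0\ne\psi\in C_c^\infty(\R)$, the Rayleigh quotient of $A$ at $\psi(\varepsilon\,\cdot)$ is $O(\varepsilon^2)$. Hence $0\in\sigma(A)$, and \ref{A7} gives $k_n\ge\delta$. It also gives $|\nu_n-\lambda|\ge\delta k_n$ on $\sigma(A)$. Thus $L_n\coloneqq\nu_n-A$ satisfies
\begin{align}\label{eq:gap}
\|L_nv\|\ge\delta k_n\|v\|\qquad\text{for }v\in H^2(\R),\ n\in\N.
\end{align}
\end{remark}

\subsection{An example for $M$ and $V$}
Admissible coefficients are listed in \cite[Sections 1.1 and 1.2]{H}. For one of them the weaker condition \eqref{eq:A3} makes a difference.

\begin{example}[Weighted Laplacian]\label{ex:wl}
Take an even $N\ge2$, $V=(1+|x|^2)^{-2}$ and $M=-\Delta+V$. Then \eqref{eq:A3} holds with $\alpha=\frac{N-1}2$, so Theorem \ref{thm:main} allows $1<p<1+\frac1{N-1}$. In \cite{H} this range is obtained under radial symmetry, while the range without symmetry is $1<p<1+\frac1{N^2+2N-4}$.
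\end{example}

Section \ref{sec:setting} states the mapping properties of the inverse wave operator and draws two consequences for its quadratic form. Section \ref{sec:proof} proves Theorem \ref{thm:main}. Appendix \ref{sec:example} verifies Example \ref{ex:wl}, and Appendix \ref{sec:linear} proves the mapping properties.

\section{Variational setting and resolvent estimates}\label{sec:setting}

The expansion $u=\sum_{n,l}u_{n,l}(t)\varphi_{n,l}(x)$ identifies $L^2$ with an orthogonal sum of copies of $L^2_d(\R)$. We realize the wave operator $\frac1d\partial_t^2+\frac1VM$ as the self-adjoint operator $L\coloneqq\bigoplus_{n,l}L_n$. By Remark \ref{rem:gap} it has a bounded inverse on $L^2$. For $j\in\N_0$ and $\tau>0$ put
\[
R\coloneqq L^{-1},\qquad E_j\coloneqq\one_{[-2^j,2^j]}(L),\qquad R_j\coloneqq RE_j,\qquad\chi_\tau\coloneqq\one_{\R^N\times[-\tau,\tau]}.
\]
Let $r\coloneqq\frac{p+1}p\in(1,2)$ be the exponent dual to $p+1$, and note that $2<p+1<2p<2+\frac1\alpha$.

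\begin{theorem}\label{thm:res}
\leavevmode
\begin{enumerate}
\item Let $2\le q<2+\frac1\alpha$. Then $R$ and $R_j$ extend from $L^2\cap L^r$ to bounded operators $L^r\to L^q$, and $\|R-R_j\|_{L^r\to L^q}\to0$ as $j\to\infty$.
\item Fix $j$ and $\tau$. If $g_i\wto0$ in $L^r$, then $\chi_\tau R_jg_i\to0$ in $L^q$ for every $q\in[2,\infty]$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{sec:linear}. By density, the extensions for different $q$ agree, and $\langle Rg,h\rangle$ is a bounded symmetric bilinear form on $L^r$. We set
\[
Q(g)\coloneqq\langle Rg,g\rangle,\qquad g\in L^r.
\]

\begin{lemma}\label{lem:Q}
\leavevmode
\begin{enumerate}
\item Let $a_1,a_2\in L^\infty$ satisfy $\|(1-\chi_\tau)(a_1-a_2)\|_\infty\to0$ as $\tau\to\infty$. If $h_i\wto0$ in $L^r$, then $Q(a_1h_i)-Q(a_2h_i)\to0$.
\item Let $d$ be $T$-periodic. Then $Q$ is invariant under time shifts by multiples of $T$. If $(g_i)$ is bounded in $L^r$ and $\liminf Q(g_i)>0$, then there are $m_i\in\Z$ such that $g_i(\cdot,\cdot+m_iT)$ does not tend weakly to $0$.
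\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference equals $\langle Rg_i,(a_1-a_2)h_i\rangle$ with $g_i\coloneqq(a_1+a_2)h_i\wto0$. The two parts of Theorem \ref{thm:res} give $\chi_\tau Rg_i\to0$ in $L^{p+1}$, so the integral over $|t|\le\tau$ tends to $0$. The remaining integral is bounded by $C\|(1-\chi_\tau)(a_1-a_2)\|_\infty$, with $C$ independent of $i$ and $\tau$. Let $i\to\infty$ and then $\tau\to\infty$.

(b) The shifts are isometries of every $L^q$. They commute with $L$, hence with $R$ and $R_j$, so they preserve $Q$. By Theorem \ref{thm:res}(a) we can fix $j$ such that $v_i\coloneqq R_jg_i$ satisfies $\liminf\langle v_i,g_i\rangle>0$, and therefore $\liminf\|v_i\|_{p+1}>0$. Since $(v_i)$ is bounded in $L^2$ and
\[
\|v_i\|_{p+1}^{p+1}\le\|v_i\|_\infty^{p-1}\|v_i\|_2^2,
\]
there is $c>0$ with $\|v_i\|_\infty>c$ for large $i$. After shifting each $g_i$ by a suitable multiple of $T$ we have $\|\chi_TR_jg_i\|_\infty>c$. By Theorem \ref{thm:res}(b) the shifted sequence cannot tend weakly to $0$.
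\end{proof}

\section{Proof of main result}\label{sec:proof}

\subsection{Existence of a maximizer}
In case \ref{A9}(a) we put $\tilde d_\per\coloneqq0$ and $\tilde d_\loc\coloneqq\tilde d$. In case \ref{A9}(b) we have $\tilde d_\per(t)=\lim_{m\to\infty}\tilde d(t+mT)\ge0$ a.e. So in both cases we may define
\[
a\coloneqq\bigg(\frac{\tilde V\tilde d}{Vd}\bigg)^{\frac1{p+1}},\qquad b\coloneqq\bigg(\frac{\tilde V\tilde d_\per}{Vd}\bigg)^{\frac1{p+1}}.
\]
These functions are bounded, with $0\le b\le a$ and $a>0$ a.e. Moreover
\[
(a-b)^{p+1}\le a^{p+1}-b^{p+1}\lesssim\tilde d_\loc,
\]
so Lemma \ref{lem:Q}(a) applies to the pair $a,b$. Equation \eqref{eq:main} now reads $Lu=a^{p+1}|u|^{p-1}u$. We solve it by means of
\[
S\coloneqq\sup\{Q(af):\|f\|_r\le1\}<\infty.
\]
By homogeneity, $Q(af)\le S\|f\|_r^2$ for all $f\in L^r$.

\begin{theorem}\label{thm:max}
The supremum $S$ is positive and is attained at some $f$ with $\|f\|_r=1$.
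\end{theorem}

\begin{proof}
\emph{Step 1: $S>0$.} Since $0\in\sigma(A)$, the positive number $1/\nu_1$ lies in the spectrum of $R$ on $L^2$. Hence $\langle Rg,g\rangle>0$ for some $g\in L^2$. Let $g_m$ equal $g$ on $\{|x|+|t|<m,\ a>1/m\}$ and $0$ elsewhere. Then $g_m/a\in L^r$ and $g_m\to g$ in $L^2$, so $Q(a\cdot g_m/a)>0$ for large $m$.

\emph{Step 2: Some maximizing sequence has a nonzero weak limit.} As $L^r$ is reflexive, it is enough to find a maximizing sequence that does not tend weakly to $0$. Let $(f_i)$ be maximizing and suppose that $f_i\wto0$. Lemma \ref{lem:Q}(a) gives $Q(bf_i)\to S>0$. In particular $b\ne0$, so we are in case \ref{A9}(b), where $d$ and $b$ are $T$-periodic in time. Lemma \ref{lem:Q}(b), applied to $bf_i$, provides shifts $\tilde f_i$ of $f_i$ such that $Q(b\tilde f_i)\to S$ and $b\tilde f_i\not\wto0$. The functions $\hat f_i\coloneqq\frac ba\tilde f_i$ satisfy $\|\hat f_i\|_r\le1$ and $a\hat f_i=b\tilde f_i$. Thus $(\hat f_i)$ is maximizing and $\hat f_i\not\wto0$.

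\emph{Step 3: A nonzero weak limit is a maximizer.} Let $(f_i)$ be maximizing with $f_i\wto f\neq0$. Put $h_i\coloneqq f_i-f$ and $\mu\coloneqq\|f\|_r^r\in(0,1]$, and fix $\tau>0$. The mixed term $\langle R(af),ah_i\rangle$ tends to $0$. Using Lemma \ref{lem:Q}(a) for the pair $a,(1-\chi_\tau)a$ we therefore get
\begin{align*}
Q(af_i)&=Q(af)+Q\big(a(1-\chi_\tau)h_i\big)+o(1)\\
&\le Q(af)+S\|(1-\chi_\tau)h_i\|_r^2+o(1).
\end{align*}
Now $\|(1-\chi_\tau)f_i\|_r^r\le1-\|\chi_\tau f_i\|_r^r$ and $\chi_\tau f_i\wto\chi_\tau f$. Weak lower semicontinuity of the norm yields
\[
\limsup_{i\to\infty}\|(1-\chi_\tau)h_i\|_r\le\big(1-\|\chi_\tau f\|_r^r\big)^{1/r}+\|(1-\chi_\tau)f\|_r.
\]
Letting first $i\to\infty$ and then $\tau\to\infty$, we arrive at
\[
S\le Q(af)+S(1-\mu)^{2/r}\le S\big(\mu^{2/r}+(1-\mu)^{2/r}\big).
\]
Since $2/r>1$, the last bracket is less than $1$ for $0<\mu<1$. Hence $\mu=1$ and $Q(af)=S$.
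\end{proof}

\subsection{Regularity}
It remains to turn the maximizer into a solution in $\W$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be as in Theorem \ref{thm:max} and $z\coloneqq R(af)$. Then $z\ne0$ because $Q(af)>0$. The functional $g\mapsto Q(ag)-S\|g\|_r^2$ on $L^r$ is maximal at $f$. Differentiating there gives
\[
az=S|f|^{1/p}\operatorname{sgn}f,\qquad\text{that is,}\qquad af=S^{-p}a^{p+1}|z|^{p-1}z.
\]
Consequently $u\coloneqq S^{-p/(p-1)}z\neq0$ satisfies
\[
u=RF,\qquad F\coloneqq a^{p+1}|u|^{p-1}u\in L^r.
\]
By Theorem \ref{thm:res}(a), $u\in L^q$ for all $q\in[2,2+\frac1\alpha)$. The choice $q=2p$ shows that $F\in L^2$, so $u=L^{-1}F$ in the sense of $L^2$. Thus $u_{n,l}\in H^2(\R)$ and $L_nu_{n,l}=F_{n,l}$, whence
\begin{align}\label{eq:modes}
-\int_\R u_{n,l}'\psi'\dd t+\nu_n(u_{n,l},\psi)=(F_{n,l},\psi)\qquad\text{for all }\psi\in H^1(\R).
\end{align}
From \eqref{eq:gap}, and then from \eqref{eq:modes} with $\psi=u_{n,l}$, we obtain
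\[
\sum_{n,l}\nu_n\|u_{n,l}\|^2\le\delta^{-2}\|F\|_2^2,\qquad
\sum_{n,l}\int_\R|u_{n,l}'|^2\dd t\le\delta^{-2}\|F\|_2^2+\|F\|_2\|u\|_2.
\]
By Parseval's identity, $u\in\W$. Finally let $h\in\W$. Then $h\in L^2$ because $\nu_1>0$. Its coefficients $h_{n,l}$ lie in $H^1(\R)$, and those of $\partial_th$ and $\sqrt{\frac1VM}\,h$ are $h_{n,l}'$ and $k_nh_{n,l}$. Take $\psi=h_{n,l}$ in \eqref{eq:modes} and sum over $n$ and $l$. Since $a^{p+1}Vd=\tilde V\tilde d$, the result is the identity in Definition \ref{def:sol}.
\end{proof}

\appendix

\section{Details on the example}\label{sec:example}

This appendix is not needed for Theorem \ref{thm:main}. In Example \ref{ex:wl} we index the eigenvalues by $n\in\N_0$. By \cite[Theorem 3.2]{AB}, recalled in \cite[Appendix A]{H}, they are $\nu_n=(2n+N-1)^2$, and an orthonormal eigenbasis is
\[
\varphi_{n,l}(x)=c_N(1+|x|^2)^{-\frac{N-2}2}\,Y_{n,l}(\Pi^{-1}x).
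\]
Here $c_N$ depends only on $N$, $\Pi$ is the stereographic projection, and $(Y_{n,l})_l$ is an orthonormal basis of the spherical harmonics of degree $n$ on $\mathbb S^N$. In particular $d_n\lesssim(n+1)^{N-1}$. The function $\sum_lY_{n,l}^2$ does not depend on the choice of this basis. It is therefore rotation invariant and equal to the constant $d_n/|\mathbb S^N|$. This gives \eqref{eq:A3} with $\alpha=\frac{N-1}2$.

\section{Proofs of resolvent estimates}\label{sec:linear}

By \ref{A4} and \ref{A5}, the variation of $d$ over intervals of length $2$ is uniformly bounded. This is our only use of \ref{A5}. It implies
\begin{align}\label{eq:bv}
\int_s^{s+1}|d(t+h)-d(t)|\dd t\lesssim h\qquad\text{for all }s\in\R,\ h>0.
\end{align}
Indeed, for $h\le1$ the integral is at most $h$ times the variation of $d$ on $[s,s+2]$, and for $h>1$ it is at most $2\|d\|_\infty$.

\begin{lemma}\label{lem:ode}
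Uniformly in $n\in\N$ and $v\in H^2(\R)$,
\[
\|v\|_\infty^2\lesssim k_n^{-1}\|L_nv\|\,\|v\|.
\]
\end{lemma}

\begin{proof}
Write $k\coloneqq k_n$ and $g\coloneqq k^{-1}L_nv$, so that $v''=d\,(kg-k^2v)$. The claim is $\|v\|_\infty^2\lesssim\|g\|\|v\|$. Integration by parts gives
\[
\int_\R|v'|^2\dd t=k^2\|v\|^2-k(g,v)\le\big(k\|v\|+\|g\|\big)^2.
\]
If $k\|v\|\le\|g\|$, the claim follows from $\|v\|_\infty^2\le2\int_\R|vv'|\dd t$. We may thus assume that $\int_\R|v'|^2\dd t\le4k^2\|v\|^2$. Define
\[
\bar d(t)\coloneqq k\int_0^{1/k}d(t+h)\dd h,\qquad
w\coloneqq|\bar d'|+k|\bar d-d|,\qquad
e\coloneqq\bar d\,v^2+k^{-2}|v'|^2.
\]
The function $\bar d$ is Lipschitz, obeys the same upper and lower bounds as $d$, and has derivative $k(d(t+1/k)-d(t))$ a.e. By \eqref{eq:bv} and our assumption on $v'$,
\[
\sup_{s\in\R}\int_s^{s+1}w\dd t\lesssim1,\qquad\int_\R e\dd t\lesssim\|v\|^2,
\]
uniformly in $k$. The energy $e$ is locally absolutely continuous. Since $|v|\lesssim\sqrt e$ and $|v'|\le k\sqrt e$,
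\[
e'=\bar d'v^2+2(\bar d-d)vv'+2k^{-1}d\,gv'\lesssim we+|g|\sqrt e\qquad\text{a.e.}
\]
We apply Gronwall's lemma, treating $|g|\sqrt e$ as the inhomogeneity. For $t-1\le s\le t$ it yields
\[
v(t)^2\lesssim e(t)\lesssim e(s)+\int_\R|g|\sqrt e\lesssim e(s)+\|g\|\|v\|.
\]
Integration over $s\in[t-1,t]$ gives $v(t)^2\lesssim\|v\|^2+\|g\|\|v\|$. Finally, $\|v\|\le\delta^{-1}\|g\|$ by \eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $\beta>\alpha$, $2\le q\le\infty$ and $\theta_q\coloneqq(2\beta+1)(\frac12-\frac1q)$. Then $\|E_ju\|_q\lesssim2^{j\theta_q}\|u\|_2$, uniformly in $j\in\N_0$ and $u\in L^2$.
\end{lemma}

\begin{proof}
We may assume $u=E_ju$. By \eqref{eq:gap} and the spectral theorem,
\begin{align}\label{eq:window}
\delta k_n\|u_{n,l}\|\le\|L_nu_{n,l}\|\le2^j\|u_{n,l}\|.
\end{align}
So $u_{n,l}=0$ unless $n$ belongs to $I_j\coloneqq\{n:k_n\le2^j/\delta\}$, a finite set by \ref{A2}. Lemma \ref{lem:ode} and \eqref{eq:window} give $k_n\|u_{n,l}\|_\infty^2\lesssim2^j\|u_{n,l}\|^2$. By the Cauchy--Schwarz inequality and \eqref{eq:A3},
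\[
u(x,t)^2\le\Big(\sum_{n\in I_j,\,l}k_nu_{n,l}(t)^2\Big)\Big(\sum_{n\in I_j,\,l}k_n^{-1}\varphi_{n,l}(x)^2\Big)\lesssim2^j\|u\|_2^2\sum_{n\in I_j}k_n^{2\alpha-1}.
\]
The last sum is at most $(2^j/\delta)^{2\beta}\sum_{n\in\N}k_n^{-1-2(\beta-\alpha)}$, and this series converges by \ref{A2}. This settles $q=\infty$. The other cases follow from $\|u\|_q\le\|u\|_\infty^{1-2/q}\|u\|_2^{2/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
(a) Choose $\beta>\alpha$ such that $q$ and $p+1$ are less than $2+\frac1\beta$. This means precisely that $\theta_q<\frac12$ and $\theta_{p+1}<\frac12$. Put $D_0\coloneqq R_0$ and $D_j\coloneqq R_j-R_{j-1}$ for $j\ge1$. By the spectral theorem, $D_j=E_jD_jE_j$ and $\|D_j\|_{L^2\to L^2}\lesssim2^{-j}$. For $g\in L^2\cap L^r$, Lemma \ref{lem:proj} and its dual form $\|E_jg\|_2\lesssim2^{j\theta_{p+1}}\|g\|_r$ give
\[
\|D_jg\|_q\lesssim2^{j(\theta_q-1)}\|E_jg\|_2\lesssim2^{j(\theta_q+\theta_{p+1}-1)}\|g\|_r.
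\]
The exponent is negative, so the partial sums $R_j=D_0+\dots+D_j$ converge in the operator norm from $L^r$ to $L^q$. The limit extends $R$, because $R_jg\to Rg$ in $L^2$ for $g\in L^2$.

(b) By (a) with $q=2$ and density, $R_j$ maps $L^r$ boundedly into the closed subspace $E_jL^2$ of $L^2$. On this subspace only the finitely many coefficients with $n\in I_j$ occur. By \eqref{eq:window} and $u_{n,l}''=d\,(L_nu_{n,l}-\nu_nu_{n,l})$, each map $u\mapsto u_{n,l}$ is bounded from $E_jL^2$ into $H^2(\R)$, hence compact into $C([-\tau,\tau])$. The coefficients of $R_jg_i$ therefore tend to $0$ uniformly on $[-\tau,\tau]$. Since $\varphi_{n,l}\in L^2_V(\R^N)\cap L^\infty(\R^N)$, the claim follows.
\end{proof}

\begin{remark}\label{rem:decay}
The solution $u=RF$ lies in $H^1(\R;L^2_V(\R^N))$, so $u(\cdot,t)\to0$ in $L^2_V(\R^N)$ as $|t|\to\infty$. If $\alpha<\frac12$, we can take $\beta<\frac12$, and Lemma \ref{lem:proj} gives $\|D_jF\|_\infty\lesssim2^{j(\beta-1/2)}\|F\|_2$. Then $u$ is the uniform limit of the finite sums $R_jF$, whose coefficients lie in $H^2(\R)$. If in addition each $\varphi_{n,l}$ vanishes at infinity, it follows that $u(x,t)\to0$ as $|(x,t)|\to\infty$. This applies to the harmonic oscillator of \cite[Example 1.5]{H}.
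\end{remark}

\end{document}
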